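# Goodness-of-Fit Tests for Random Partitions via the Matching Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao constructed tests, based on symmetric polynomials, of the hypothesis that a categorical distribution equals a given one up to a permutation of labels. His main result gives their chi-squared limits, the exact condition for their consistency, and their near optimality against local alternatives. We give one short proof of this result, covering Gaussian and categorical data and both degenerate and non-degenerate null hypotheses. It rests on a deterministic comparison between the testing statistic and the squared matching distance to the null. The argument also extends the consistency criterion to null hypotheses that vary with the sample size, and shows that the categorical test attains the exact asymptotic minimax risk. The two-sample results follow from the same comparison.

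## 1. Introduction

Let $X_1,\dots,X_n$ be independent draws from a distribution $p=(p_1,\dots,p_k)$ on $k$ labels. Pearson's test [6] compares $p$ with a given vector $q$ one coordinate at a time. When only the partition of the sample is meaningful, the appropriate hypothesis is instead that $p$ is a rearrangement of $q$.

Gao [3] tests this hypothesis by summing antiderivatives of Lagrange polynomials over the square roots of the empirical frequencies. The main result of [3] has three parts.

1. *Asymptotic distribution.* The statistics have chi-squared limits under the null [3, Theorems 3.1, 4.1, 5.1, 5.3].
2. *Power.* The power tends to one exactly when the distance to the null is of larger order than $n^{-1/2}$ [3, Theorems 3.2, 4.2, 5.2, 5.4].
3. *Optimality.* At distance $\delta/\sqrt n$, the test is asymptotically minimax in a Gaussian version of the problem, and nearly so for categorical data [3, Theorems 6.1–6.8].

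Each part is stated in four settings, according to whether the data are Gaussian or categorical and whether the null vector has ties. The proof in [3] is the only one we know of. It uses explicit Taylor remainders for the first part. For the second, it carries an error bound through a Vandermonde matrix, Newton's identities and the roots of a polynomial. For the third, it brackets mixture likelihood ratios from above and below.

We prove all sixteen statements together, as Theorems 3.1, 3.2 and 4.1 below, for the same statistics and under the same or weaker conditions. Three observations replace the estimates just listed. First, on the scale of the noise, each Lagrange polynomial is nearly constant around each node. Second, when there are no ties, the map that defines the statistic is injective up to permutations and covers a large ball. Every small value of this map is therefore attained near the null and nowhere else. When there are ties, one interpolation identity counts the coordinates near each node. Third, the lower bound needs no uniform control of likelihood ratios if one passes to the limit before averaging over alternatives. The outside tools are the qualitative form of Newton's identities, the contraction principle, Lindeberg's theorem and basic facts about weak convergence.

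Several ingredients are retained from [3]: the square-root transformation, identifiability through power sums, the lower bound on gaps between nodes, the integrality of cluster sizes, and the uniform prior on a sphere. Quantitative inversion of moment maps is familiar from work on Prony systems [1, 2]. Wu and Yang [8] compare discrete distributions through interpolating polynomials, and Hundrieser et al. [4] give moment comparison bounds for measures with equal weights. Taking a weak limit of tests is Le Cam's method; see [7, Chapters 7 and 15]. For known labels, the local maximin property of Pearson's test is classical [5, Section 14.3].

Section 2 states the deterministic comparison. Sections 3 and 4 state the main results, and Section 5 treats two samples. Section 6 contains further remarks. All proofs are in Section 7.

Throughout, $k\ge2$ is fixed, $[k]=\{1,\dots,k\}$, and limits are taken as $n\to\infty$. The norm is Euclidean, square roots of vectors are taken coordinatewise, and $\leadsto$ denotes convergence in distribution. The symbols $\vee$ and $\wedge$ denote maximum and minimum. We write $\chi^2_{r,\delta^2}$ for a chi-squared variable with $r$ degrees of freedom and noncentrality $\delta^2$, with $\chi^2_r=\chi^2_{r,0}$ and $\chi_0^2=0$. The *matching distance* is
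$$D(x,a)=\min_{\pi\in S_k}\|x-a_\pi\|,\qquad a_\pi=(a_{\pi(1)},\dots,a_{\pi(k)}).$$
Theorem numbers in [3] refer to its arXiv version.

## 2. Symmetric Polynomials and Lagrange Interpolation

Fix a partition $\mathcal C_1,\dots,\mathcal C_d$ of $[k]$, and let $\Pi$ be the orthogonal projection that replaces each coordinate by the average over its block. Take a reference vector $a\in\mathbb R^k$ and distinct real nodes $\nu_1,\dots,\nu_d$. Define $w\in\mathbb R^k$ by $w_j=a_j-\nu_h$ for $j\in\mathcal C_h$. Put
$$L_h(t)=\prod_{l\ne h}\frac{t-\nu_l}{\nu_h-\nu_l},\qquad F_h(x)=\sum_{j=1}^k\int_{a_j}^{x_j}L_h(t)\,dt,\qquad g(t)=\Big(\sum_{h=1}^d\frac1{(t-\nu_h)^2}\Big)^{-1},$$
with $g(\nu_h)=0$. Gao's statistics are the symmetric functions
$$T_f(x)=\sum_{h=1}^d\frac{F_h(x)^2}{|\mathcal C_h|},\qquad T_g(x)=\sum_{j=1}^kg(x_j).$$
They are used in two ways, which we denote by a single letter $S$.

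- In the *non-degenerate case*, $d=k$, $\mathcal C_h=\{h\}$ and $\nu_h=a_h$. We set $S=T_f=\|F\|^2$, which is called $T$ in [3].
- In the *degenerate case*, the partition is arbitrary and $S=T_f\vee T_g$.

If $P$ is a polynomial of degree at most $d$, then $P'=\sum_hP'(\nu_h)L_h$. Integrating gives
$$\sum_{j=1}^kP(x_j)-\sum_{j=1}^kP(a_j)=\sum_{h=1}^dP'(\nu_h)F_h(x).\tag{1}$$
When $d=k$, the vector $F(x)$ therefore determines the first $k$ power sums of $x$. By Newton's identities it determines $\prod_j(t-x_j)$, so in this case
$$F(x)=F(y)\quad\Longrightarrow\quad x\text{ is a permutation of }y.\tag{2}$$

Now let $a$ and the nodes depend on $n$. The separation of the nodes is measured by
$$\eta=\max_{h\ne l}|L_h'(\nu_l)|,\qquad\text{where}\quad L_h'(\nu_l)=\frac1{\nu_h-\nu_l}\prod_{i\ne h,l}\frac{\nu_l-\nu_i}{\nu_h-\nu_i}.\tag{3}$$
We set $\eta=0$ if $d=1$.

**Proposition 2.1.** *Suppose $\eta\to0$ and $w=O(1)$.*

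1. *Uniformly over $u$ in any bounded set,*
$$T_f(a+u)=\|\Pi u\|^2+o(1),\qquad T_g(a+u)=\|u+w\|^2+o(1),\tag{4}$$
*and, for all large $n$,*
$$\|u\|-2\|w\|\le D(a+u,a)\le\|u\|.\tag{5}$$
*In particular, $S(a+u)=\|u\|^2+o(1)$ if $w\to0$.*

2. *For each $t>0$ there is a constant $K$ such that, for all large $n$ and all $x\in\mathbb R^k$, the inequality $S(x)\le t$ implies $D(x,a)\le K$.*

## 3. The Gaussian and Categorical Cases

In the Gaussian model we observe $X\sim N(\theta,n^{-1}I_k)$, and the distance to the null vector $\mu$ is $\ell=D(\theta,\mu)$. In the categorical model, $\hat p$ denotes the vector of empirical frequencies and $\ell=2D(\sqrt p,\sqrt q)$. In both, the null hypothesis is $\ell=0$, and all parameters may depend on $n$. We rescale as follows.

| Model | Data $Y$ | Parameter $b$ | Reference $a$ | Dimension $r$ |
|---|---|---|---|---|
| Gaussian | $\sqrt n\,X$ | $\sqrt n\,\theta$ | $\sqrt n\,\mu$ | $k$ |
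| Categorical | $2\sqrt{n\hat p}$ | $2\sqrt{np}$ | $2\sqrt{nq}$ | $k-1$ |

Thus $D(b,a)=\sqrt n\,\ell$. The nodes are the cluster centers of [3], transformed in the same way as the null vector. We write $\mathbb P_b$ and $\mathbb E_b$ for probability and expectation under $b$.

Multiplying $x$, $a$ and the nodes by $c>0$ multiplies $T_f$ and $T_g$ by $c^2$, and divides $\eta$ by $c$. Hence $T_f(Y)$ and $T_g(Y)$ are exactly the statistics of [3], including their factors $n$ or $4n$. (As in the proofs of [3], the categorical antiderivatives are taken with respect to $\sqrt t$.) We omit the argument $Y$ from now on.

**Condition M.** *We have $\eta\to0$ and $w\to0$. In the categorical model, also $\min_jnq_j\to\infty$.*

By (3), this is Condition M1, M2, M3 or M4 of [3] in the respective setting. It holds for every fixed null vector, with positive entries in the categorical model, when the nodes are the distinct values of $a$. It therefore also covers Conditions A–D of [3].

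**Theorem 3.1.** *Assume Condition M. If $\sqrt n\,\ell\to\delta\in[0,\infty)$, then $S=T_g+o_P(1)$ and $S\leadsto\chi^2_{r,\delta^2}$. Under the null hypothesis, $T_g\leadsto\chi^2_r$ and*
$$(T_f,\;T_g-T_f)\leadsto(\chi^2_{r-k+d},\;\chi^2_{k-d}),$$
*where the two components of the limit are independent.*

**Theorem 3.2.** *Assume Condition M and fix $t_1,t_2>0$. Let $\phi=\mathbb I\{S>t_1\}$ in the non-degenerate case, and $\phi=\mathbb I\{T_f>t_1\text{ or }T_g>t_2\}$ in the degenerate case. Then $\mathbb E_b\phi\to1$ if and only if $\sqrt n\,\ell\to\infty$.*

The corresponding power theorems in [3] require a fixed null vector.

## 4. Optimality of the Test

Fix $\delta\in(0,\infty)$. For a possibly randomized test $\phi$, define
$$R_n(\phi)=\sup_{D(b,a)=0}\mathbb E_b\phi+\sup_{D(b,a)=\delta}\mathbb E_b(1-\phi),\qquad R_n^*=\inf_\phi R_n(\phi),$$
where $b$ ranges over the parameters of the model. Let
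$$\rho(t)=\mathbb P(\chi^2_r>t)+\mathbb P(\chi^2_{r,\delta^2}\le t),\qquad t>0.$$

**Theorem 4.1.** *The function $\rho$ has a minimizer $t^*>0$. Under Condition M,*
$$R_n(\mathbb I\{S>t\})\to\rho(t)\quad\text{for every }t>0,\qquad\text{and}\qquad R_n^*\to\rho(t^*).$$
*In the Gaussian model with $w=0$, moreover, $R_n^*\ge\rho(t^*)$ for all large $n$.*

Since $\rho(t^*)>0$, additive errors $o(1)$ can be written as factors $1+o(1)$. The Gaussian case thus gives [3, Theorems 6.1–6.4].

The categorical bounds [3, Theorems 6.5–6.8] are $\inf_t\rho_-(t)$ from below and $\inf_t\rho_+(t)$ from above. Here $\rho_-$ and $\rho_+$ are obtained by replacing the second term of $\rho$ with the infimum and the supremum of
$$\mathbb P(\chi^2_{k-1,\delta_1^2}+\delta_2^2\le t)\qquad\text{over}\quad\delta_1^2+\delta_2^2=\delta^2.$$
Taking $\delta_2=0$ shows that $\rho_-\le\rho\le\rho_+$. Both bounds therefore follow from Theorem 4.1, with the upper bound holding at Gao's threshold, the minimizer of $\rho_+$. The threshold $t^*$ removes the gap between them.

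## 5. Two-Sample Test

Suppose $q$ is also unknown, and let $\hat q$ come from an independent sample of size $m$. Put $c^2=2nm/(n+m)$, $x=c\sqrt{\hat p}$ and $y=c\sqrt{\hat q}$.

Following [3], group the indices $j$ and $l$ together when $\sqrt n\,|\sqrt{\hat p_j}-\sqrt{\hat p_l}|\le\lambda_n$. If this relation is not transitive, we take its transitive closure; the proof does not depend on this convention. Let $T_f^x$ and $T_g^x$ be the functions of Section 2 for this partition, with reference vector $x$ and with the block averages of $x$ as nodes. Define $T_f^y$ and $T_g^y$ in the same way from the second sample. The two-sample statistics of [3] are
$$\widetilde T_f=T_f^x(y)+T_f^y(x),\qquad\widetilde T_g=T_g^x(y)+T_g^y(x).$$

**Theorem 5.1.** *Let $q$ be fixed, with positive entries taking $d$ distinct values. Suppose $\lambda_n\to\infty$, $\lambda_n=o(\sqrt n)$ and $m/(n+m)\to\beta\in(0,1)$. Under the null hypothesis,*
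$$(\widetilde T_f,\;\widetilde T_g-\widetilde T_f)\leadsto\Big(\mathcal X_3,\;\frac\beta2\mathcal X_1+\frac{1-\beta}2\mathcal X_2\Big),$$
*where $\mathcal X_1,\mathcal X_2\sim\chi^2_{k-d}$ and $\mathcal X_3\sim\chi^2_{d-1}$ are independent. For each $t>0$, we have $\mathbb P(\widetilde T_f\vee\widetilde T_g>t)\to1$ if and only if $\sqrt n\,\ell\to\infty$.*

This recovers [3, Theorems 7.1 and 7.2].

## 6. Discussion

*Ambiguous clusters.* Proposition 2.1 does not require $w\to0$. In the Gaussian model, take the block averages of $a$ as nodes, so that $\Pi w=0$, and suppose $\eta\to0$ and $\|w\|^2\to\tau^2<\infty$. Under $\mathbb P_a$, substituting the standard Gaussian vector $u=Y-a$ in (4) gives $T_g\leadsto\chi^2_{k,\tau^2}$, $T_f\leadsto\chi^2_d$ and $T_g-T_f\leadsto\chi^2_{k-d,\tau^2}$. This is [3, Theorem 9.1].

*The origin of the gap.* The auxiliary Theorems 10.3 and 10.4 of [3] state a local limit with an additive shift $\delta_2^2=\sum_jp_j(b_j-a_j)^2$, after the labels have been matched. The shift is meant to be the squared component of $b-a$ along $\sqrt p$. That quantity is instead $\langle\sqrt p,b-a\rangle^2$, which tends to zero. Theorem 3.1 corrects this limit. As shown in Section 4, the risk bounds stated in [3] remain valid.

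*Calibration.* Rejecting when $S$ exceeds the upper $\alpha$-quantile of $\chi^2_r$ gives asymptotic level $\alpha$. In Sections 4 and 5 of [3], each of $T_f$ and $T_g$ is compared with its own quantile. Theorem 3.2 covers that test too. For $2\le d<k$, however, its limiting level exceeds $\alpha$, because by Theorem 3.1 the event that only $T_f$ rejects has positive limiting probability.

## 7. Proofs

### 7.1 Comparison with the Matching Distance

**Proof of Proposition 2.1.** For $h\ne l$, formula (3) gives $L_h'(\nu_l)L_l'(\nu_h)=-(\nu_h-\nu_l)^{-2}$. Hence $|\nu_h-\nu_l|\ge1/\eta\to\infty$. From the definitions,
$$L_l(\nu_l+t)=\prod_{i\ne l}\Big(1+\frac t{\nu_l-\nu_i}\Big),\qquad L_h(\nu_l+t)=tL_h'(\nu_l)\prod_{i\ne h,l}\Big(1+\frac t{\nu_l-\nu_i}\Big),$$
$$g(\nu_l+t)=t^2\Big(1+\sum_{i\ne l}\frac{t^2}{(\nu_l-\nu_i+t)^2}\Big)^{-1}.$$
So for all $h,l\in[d]$, uniformly for bounded $t$,
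$$L_h(\nu_l+t)\to\mathbb I\{h=l\},\qquad g(\nu_l+t)\to t^2.\tag{6}$$

*Part 1.* By (6), uniformly for bounded $u$,
$$\frac{\partial F_h}{\partial x_j}(a+u)=L_h(a_j+u_j)\to\mathbb I\{j\in\mathcal C_h\}.\tag{7}$$
Since $F(a)=0$, it follows that $F_h(a+u)=\sum_{j\in\mathcal C_h}u_j+o(1)$. Together with the second limit in (6), this proves (4).

A permutation that preserves every block moves $a$ by at most $2\|w\|$. Any other permutation moves it by at least $1/\eta-2\|w\|\to\infty$. This proves (5).

*Part 2, non-degenerate case.* Suppose $\|F(x)\|\le\sqrt t$, and consider the map
$$\Phi(u)=u-F(a+u)+F(x)\qquad\text{on the ball }\|u\|\le2\sqrt t.$$
Its Jacobian does not depend on $x$, and by (7) it has operator norm at most $1/2$ for all large $n$. Also $\|\Phi(0)\|\le\sqrt t$, so $\Phi$ is a contraction of the ball into itself. Its fixed point satisfies $F(a+u)=F(x)$. By (2), $x$ is a permutation of $a+u$, and thus $D(x,a)\le2\sqrt t$.

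*Part 2, degenerate case.* Suppose $T_f(x)\vee T_g(x)\le t$. Since $g(z)\ge d^{-1}\min_h(z-\nu_h)^2$, each $x_j$ is within $\sqrt{dt}$ of a node. Assign it to such a node, and let $m_h$ be the number of coordinates assigned to $\nu_h$.

Apply (1) with $P=L_h$. By (6), the left side is $m_h-|\mathcal C_h|+o(1)$. The right side is $o(1)$, because $\|F(x)\|^2\le kt$ and $|L_h'(\nu_l)|\le d\eta$ for every $l$. For $l=h$, the last bound follows from $L_h'(\nu_h)=\sum_{i\ne h}(\nu_h-\nu_i)^{-1}$.

Both errors are uniform in $x$, so the integers $m_h$ and $|\mathcal C_h|$ are equal for all large $n$. Matching the coordinates assigned to $\nu_h$ with $\mathcal C_h$ gives $D(x,a)\le\sqrt{kdt}+\|w\|$. ∎

### 7.2 Asymptotic Distributions

To prove a limit, it suffices to verify it along a further subsequence of an arbitrary subsequence. In the categorical model we may therefore assume that $\sqrt q$ converges to a unit vector $s$, and we set $H=s^\perp$. In the Gaussian model, set $H=\mathbb R^k$. In both cases $\dim H=r$, and $Z$ denotes a standard Gaussian vector on $H$.

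**Proposition 7.1.** *For every parameter $b$, we have $\mathbb E_b\|Y-b\|^2\le4k$. Suppose $b-a\to v$ and, in the categorical model, $\min_jnq_j\to\infty$. Then $v\in H$, and $Y-a\leadsto v+Z$ under $\mathbb P_b$.*

**Proof.** Only the categorical model needs an argument. If $p_j=0$, then $Y_j=b_j=0$. Otherwise,
$$Y_j-b_j=\frac{2W_j}{1+\sqrt{\hat p_j/p_j}},\qquad W_j=\frac{n(\hat p_j-p_j)}{\sqrt{np_j}}.$$
As $\mathbb E_bW_j^2\le1$, the moment bound follows.

If $b-a\to v$, then $\min_jnp_j\to\infty$ and $\sqrt p\to s$. The vector $W$ is a sum of $n$ independent centered vectors whose norms tend uniformly to zero, and its covariance is $I_k-\sqrt p\sqrt p^{\,T}\to I_k-ss^T$. Lindeberg's theorem gives $W\leadsto Z$. In particular $\hat p_j/p_j\to1$ in probability, so $Y-b\leadsto Z$. Finally, $\langle b-a,\sqrt p+\sqrt q\rangle=0$, and in the limit $\langle v,s\rangle=0$. ∎

**Proof of Theorem 3.1.** The statistics are symmetric, so we may relabel $b$ to have $\|b-a\|=D(b,a)$. Along a subsequence, $b-a\to v$ with $\|v\|=\delta$. By Proposition 7.1, $v\in H$ and $Y-a\leadsto v+Z$. In particular $Y-a$ is tight, and Proposition 2.1 shows that both $S$ and $T_g$ equal $\|Y-a\|^2+o_P(1)$. Their limit is $\|v+Z\|^2\sim\chi^2_{r,\delta^2}$.

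Under the null, (4) gives
$$(T_f,\;T_g-T_f)\leadsto\big(\|\Pi Z\|^2,\;\|(I-\Pi)Z\|^2\big).$$
In the categorical model $\Pi s=s$, because $(I-\Pi)\sqrt q=(I-\Pi)w/(2\sqrt n)\to0$. In both models, then, $H$ is the orthogonal sum of $H\cap\operatorname{range}\Pi$ and $\ker\Pi$. These spaces have dimensions $r-k+d$ and $k-d$, and the components of $Z$ in them are independent standard Gaussian vectors. ∎

### 7.3 Power Analysis

**Proof of Theorem 3.2.** Since $\mathbb I\{S>t_1\vee t_2\}\le\phi\le\mathbb I\{S>t_1\wedge t_2\}$, it suffices to treat $\mathbb I\{S>t\}$ for each $t>0$. If $D(b,a)\to\infty$, part 2 of Proposition 2.1 and Markov's inequality give, for large $n$,
$$\mathbb P_b(S\le t)\le\mathbb P_b\big(\|Y-b\|\ge D(b,a)-K\big)\le\frac{4k}{(D(b,a)-K)^2}\to0.$$
Otherwise $D(b,a)\to\delta<\infty$ along a subsequence. By Theorem 3.1, the power along it tends to $\mathbb P(\chi^2_{r,\delta^2}>t)<1$. ∎

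### 7.4 Minimax Upper and Lower Bounds

**Proof of Theorem 4.1.** Apply Theorem 3.1 to parameters that come within $1/n$ of the two suprema defining $R_n(\mathbb I\{S>t\})$. This gives $R_n(\mathbb I\{S>t\})\to\rho(t)$. It remains to find $t^*$ and prove the lower bounds.

*The limiting problem.* Let $V=\{v\in H:\|v\|=\delta\}$. For $v\in V$, the law of $v+Z$ has density $\Lambda_v(z)=e^{\langle v,z\rangle-\delta^2/2}$ with respect to that of $Z$. Let $\bar\Lambda$ be the average of $\Lambda_v$ under the uniform distribution $\sigma$ on $V$. For any unit vector $e\in H$, symmetry gives
$$\bar\Lambda(z)=\exp(-\delta^2/2)\int\cosh\big(\|z\|\langle v,e\rangle\big)\,d\sigma(v),\qquad z\in H.$$
As a function of $\|z\|$, this increases continuously and strictly from a value below $1$ to infinity. Thus $\{\bar\Lambda>1\}=\{\|z\|^2>t^*\}$ for some $t^*>0$. For any $[0,1]$-valued random variable $\psi$ defined jointly with $Z$,
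$$\mathbb E\psi+\sup_{v\in V}\mathbb E\big[(1-\psi)\Lambda_v(Z)\big]\ \ge\ \mathbb E\big[\psi+(1-\psi)\bar\Lambda(Z)\big]\ \ge\ \mathbb E\big[1\wedge\bar\Lambda(Z)\big]=\rho(t^*).\tag{8}$$
For $\psi=\mathbb I\{\|Z\|^2>t\}$ the left side is $\rho(t)$, so $t^*$ minimizes $\rho$.

In the Gaussian model with $w=0$, (5) shows that $D(a+v,a)=\delta$ for all $v\in V$ once $n$ is large. In that case (8) already gives $R_n^*\ge\rho(t^*)$.

*Alternatives in a given direction.* In general, fix $v\in V$. For $\tau\in[0,2]$, put $b(\tau)=a+\tau v$ in the Gaussian model. In the categorical model, rescale this vector to have norm $\|a\|=2\sqrt n$. Its coordinates are positive for large $n$, so it is a valid parameter. The rescaling moves it by
$$\big|\|a+\tau v\|-\|a\|\big|\le4|\langle\sqrt q,v\rangle|+2\delta^2/\sqrt n\to0.$$
By (5), the continuous function $\tau\mapsto D(b(\tau),a)$ converges uniformly to $\tau\delta$. The intermediate value theorem provides $\tau_n\to1$ such that $b=b(\tau_n)$ satisfies $D(b,a)=\delta$ and $\Delta:=b-a\to v$.

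Under $\mathbb P_a$, the vector $U=Y-a$ is tight. We claim that
$$\log\frac{d\mathbb P_b}{d\mathbb P_a}=\langle\Delta,U\rangle-\tfrac12\|\Delta\|^2+o_P(1).\tag{9}$$
In the Gaussian model this holds without remainder. In the categorical model $\min_ja_j\to\infty$, and the left side is
$$\frac12\sum_j(a_j+U_j)^2\log\Big(1+\frac{\Delta_j}{a_j}\Big)=\tfrac12\langle a,\Delta\rangle-\tfrac14\|\Delta\|^2+\langle\Delta,U\rangle+O_P\Big(\frac1{\min_ja_j}\Big).$$
Since $\|b\|=\|a\|$, we have $\langle a,\Delta\rangle=-\|\Delta\|^2/2$, which proves (9).

*Passage to the limit.* Let $\phi_n$ be any sequence of tests. Choose a subsequence along which $R_n(\phi_n)$ tends to its lower limit and, in the categorical model, $\sqrt q\to s$. By tightness we may also assume that $(\phi_n,U)\leadsto(\psi,Z)$ under $\mathbb P_a$. Then $\mathbb E_a\phi_n\to\mathbb E\psi$.

For each $v\in V$, take the alternatives $b$ constructed above. By (9) and Fatou's lemma for nonnegative variables converging in distribution,
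$$\liminf\mathbb E_b(1-\phi_n)=\liminf\mathbb E_a\Big[(1-\phi_n)\frac{d\mathbb P_b}{d\mathbb P_a}\Big]\ge\mathbb E\big[(1-\psi)\Lambda_v(Z)\big].$$
The subsequence does not depend on $v$, so (8) gives $\liminf R_n(\phi_n)\ge\rho(t^*)$. Choosing $\phi_n$ with $R_n(\phi_n)\le R_n^*+1/n$ finishes the proof. ∎

### 7.5 The Two-Sample Statistics

**Proof of Theorem 5.1.** Let $\Pi$ correspond to the level sets of $q$, and put $a=c\sqrt q$, so that $\Pi a=a$. By Proposition 7.1, both $x-c\sqrt p$ and $y-a$ are tight.

Fix $M$. For large $n$, every $y$ with $\|y-a\|\le M$ yields the level sets of $q$ as its partition. Its nodes satisfy $\eta=O(1/c)$, and $w=(I-\Pi)y$ has norm at most $M$. Proposition 2.1 holds along every sequence of such reference vectors, and hence uniformly over them.

If $\sqrt n\,\ell\to\infty$, then $D(x,y)\to\infty$ in probability. Part 2 of the proposition gives $T_f^y(x)\vee T_g^y(x)\to\infty$ in probability, so the power tends to one.

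Otherwise, relabel $p$ and pass to a subsequence so that $c(\sqrt p-\sqrt q)\to v$. Proposition 7.1 gives $v\in H$ and
$$(x-a,\;y-a)\leadsto(A,B)=\Big(v+\sqrt{\beta/2}\,Z_1,\ \sqrt{(1-\beta)/2}\,Z_2\Big),$$
where $Z_1,Z_2$ are independent copies of $Z$. Now (4) applies with either $x$ or $y$ as the reference vector, so
$$\widetilde T_f=2\|\Pi(x-y)\|^2+o_P(1),\qquad\widetilde T_g=\|y-\Pi x\|^2+\|x-\Pi y\|^2+o_P(1).$$
By orthogonality,
$$(\widetilde T_f,\;\widetilde T_g-\widetilde T_f)\leadsto\big(2\|\Pi(A-B)\|^2,\ \|(I-\Pi)A\|^2+\|(I-\Pi)B\|^2\big).$$
Under the null $v=0$, and the decomposition of $H$ in the proof of Theorem 3.1 gives the stated law. For any $v\in H$, the origin belongs to the support of $(A,B)$. The limit of $\widetilde T_f\vee\widetilde T_g$ is therefore below $t$ with positive probability, and the power does not tend to one. ∎
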